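\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\KK}{C_{\infty}}
\newcommand{\MM}{M_{\infty}}
\newcommand{\N}{\mathbb{N}}

\def\le{\leqslant}
\def\ge{\geqslant}

\title{Descriptive Complexity of Computable Sequences:\\ Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of both theorems from [N.~Vereshchagin,
Descriptive Complexity of Computable Sequences Revisited,
arXiv:1902.01279]. These theorems compare $C^{0'}(\alpha)$, the length
of a shortest program computing a 0-1-sequence $\alpha$ with the
halting oracle, and $\MM(\alpha)=\limsup_n C(\alpha_{1:n}|n)$.
The main one says that $C^{0'}(\alpha)\le\MM(\alpha)+O(1)$. We prove
it by a single greedy algorithm, with no compactness argument.
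The other says that no computable bound holds in the opposite
direction, even for computable $\alpha$. We prove it by a direct
diagonalization, with no game.
\end{abstract}

\section{Introduction}

The complexity of an infinite 0-1-sequence $\alpha$ can be measured
either by describing all of $\alpha$ at once or by describing each of
its prefixes separately. Let $l(x)$ be the length of a string $x$, let
$\alpha_{1:n}$ be the prefix of $\alpha$ of length $n$, and let $p(n)$
be the output of a program $p$ on input $n$ in a fixed optimal
programming language. The plain conditional Kolmogorov complexity
$C(x|n)$ is the least $l(p)$ such that $p(n)=x$. Durand, Shen and
Vereshchagin~\cite{dsv} studied, among others, the quantities
\begin{align*}
\MM(\alpha)&=\limsup_n C(\alpha_{1:n}|n),\\
\KK(\alpha)&=\min\{l(p)\mid p(n)=\alpha_{1:n}
                     \text{ for all large enough }n\},\\
C^{A}(\alpha)&=\min\{l(p)\mid p^{A}(n)=\alpha_{1:n}
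                     \text{ for all }n\}.
\end{align*}
In the last line programs may query the oracle $A$. Optimality of the
language implies that for each partial $A$-computable function $V$
we have $C^A(\alpha)\le l(p)+O(1)$ whenever $V(p,n)=\alpha_{1:n}$ for
all $n$, with a constant independent of $p$ and $\alpha$.

According to~\cite{dsv}, up to additive constants
$$
C^{0''}(\alpha)\le\MM(\alpha)
\qquad\text{and}\qquad
C^{0'}(\alpha)\le\KK(\alpha)\le 2\MM(\alpha).
$$
Vereshchagin~\cite{ver19} showed that the oracle $0'$ suffices without
the factor~$2$:\footnote{The abstract of~\cite{ver19} writes $\liminf$
in the definition of $\MM$. The definition in its text and its proofs
use $\limsup$, as we do.}
$$
C^{0'}(\alpha)\le\MM(\alpha)+O(1).
$$
He also showed that, on computable sequences, no computable function
of $C^{0'}(\alpha)$ is an upper bound for $\MM(\alpha)$.

His proof of the inequality has two parts. The harder part covers the
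infinite paths of a computably enumerable set of strings by a
$0'$-decidable set that has no leaves and obeys the same bound on the
number of strings of each length. It relies on compactness of the
space of sets of strings; two variants of this construction, one due
to Bauwens, are also described in~\cite{ver19}. The easier part numbers
the paths of the covering set by moving tokens along them. The second
result is proved by means of an infinite game with a recursively
defined winning strategy, together with Meyer's theorem
(a sequence with bounded $C(\alpha_{1:n}|n)$ is computable,
see~\cite{lov}). We know of no other proofs of these results.

Here we prove both results in full (Theorems~\ref{th1}
and~\ref{th2}), using none of the theorems cited. For the first one,
the harder part turns out to be unnecessary: it is enough to ask the
oracle one question before each move of a token. For the second one,
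we build the sequence directly.

The ideas we borrow are these. For finite strings the inequality
$C^{0'}(x)\le\limsup_n C(x|n)+O(1)$ is due to
Vereshchagin~\cite{ver02}. Bienvenu, Muchnik, Shen and
Vereshchagin~\cite{bmsv} gave a greedy proof of it: add a string to
all but finitely many sets of an enumerable family, provided that $0'$
confirms that no set becomes too large. They applied the same method
to semimeasures, including those on the binary tree. We use their
method, in a form close to that in~\cite[Section~4]{dlnt}. The
positions of our list are the tokens of~\cite[Lemma~2]{ver19}. What we
add is the choice of the test: the size of a set is measured by the
number of pairwise inconsistent strings in it, and this lets the
greedy method drive the tokens directly. In Theorem~\ref{th2} we use
a counting trick familiar from the proof of Meyer's theorem: whoever
knows the size of a finite enumerable set can tell when its
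enumeration is over.

\section{Theorems and proofs}

Both proofs have a parameter $k$ and deal with the sets
$$
S_n=\{x\in\{0,1\}^n\mid C(x|n)<k\}.
$$
These sets are computably enumerable uniformly in $k$ and $n$, and
$|S_n|<2^k$, as there are fewer than $2^k$ programs of length less
than $k$.

\begin{theorem}[\cite{ver19}]\label{th1}
For all infinite 0-1-sequences $\alpha$ we have
$C^{0'}(\alpha)\le\MM(\alpha)+O(1)$, where the constant does not
depend on $\alpha$.
\end{theorem}

\begin{proof}
Two strings are \emph{inconsistent} if neither is a prefix of the
other. Call a set of strings \emph{thin} if it does not contain
$2^k+1$ pairwise inconsistent strings. Each $S_n$ is thin, and so is
each subset of a thin set. We need one more property, which we verify
at the end.

\begin{lemma}\label{l-prefix}
If $X$ is thin and $x$ is a prefix of some $y\in X$, then $X\cup\{x\}$
is thin.
\end{lemma}

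Given $k$, the following algorithm maintains a finite list $L$ of
strings, initially empty. It examines each binary string $x$ once,
shorter strings first, and asks whether
\begin{equation}
L\cup\{x\}\cup S_n\text{ is thin for every }n\ge l(x).
\tag{$*$}
\end{equation}
The oracle $0'$ can answer, because a failure of $(*)$ is witnessed by
one $n$ and finitely many elements of $S_n$. If $(*)$ fails, the list
is left alone. If $(*)$ holds, $x$ is written into the list: over the
entry that is a prefix of $x$, if there is one, and in a new position
at the end otherwise.

Whenever a string $x$ comes up for examination,
\begin{enumerate}
\item[(1)] the entries of $L$ are pairwise inconsistent;
\item[(2)] $L\cup S_n$ is thin for every $n\ge l(x)$.
\end{enumerate}
Indeed, both statements hold for the empty list. Writing $x$
preserves~(1): by the order of examination $x$ is not a prefix of any
entry, and by~(1) at most one entry is a prefix of $x$, namely the one
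we overwrite. Statement~(2) is preserved because of the test $(*)$ and
because $l(x)$ never decreases. By (1) and~(2), the list never has
more than $2^k$ positions. We number them starting from~$0$.

Now let $\MM(\alpha)$ be finite (otherwise there is nothing to prove)
and let $k=\MM(\alpha)+1$. Then there is $N$ such that
$\alpha_{1:n}\in S_n$ for all $n\ge N$. Every prefix $x$ of $\alpha$
with $l(x)\ge N$ passes the test: for each $n\ge l(x)$ it is a prefix
of the element $\alpha_{1:n}$ of the thin set $L\cup S_n$, so
Lemma~\ref{l-prefix} applies. Hence some position $i$ receives
infinitely many prefixes of $\alpha$. An entry can be overwritten only
by its extension, so every string ever written in position $i$ is a
prefix of $\alpha$.

The description of $\alpha$ is the number $i$ written with exactly $k$
bits. Given this description and $n$, we read off $k$ as its length,
run the algorithm until position $i$ holds a string of length at
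least $n$, and output the length-$n$ prefix of that string. Therefore
$C^{0'}(\alpha)\le k+O(1)$.

We still have to verify Lemma~\ref{l-prefix}. A string inconsistent
with $x$ differs from $x$ in some bit, and so it is inconsistent with
$y$ as well. Thus, in any collection of pairwise inconsistent strings
from $X\cup\{x\}$, we may replace $x$ by $y$ and get equally many
pairwise inconsistent strings from $X$.
\end{proof}

\begin{remark}
In~\cite{ver19} a string is accepted only if it and the strings
accepted earlier can be continued forever in a way that fits all the
sets $S_n$ at once. That condition asserts the existence of an infinite
object, and compactness is needed to make it $0'$-decidable. The test
$(*)$ treats each $S_n$ separately and promises no continuation. Some
positions of the list may get stuck on finite strings, but (2)
guarantees that there is still room for $\alpha$.
\end{remark}

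We turn to the opposite direction. Since $\MM$ is infinite on
non-computable sequences, the question is of interest only for
computable ones.

\begin{theorem}[\cite{ver19}]\label{th2}
Let $f:\N\to\N$ be computable. Then for each $m$ some computable
sequence $\alpha$ satisfies $\MM(\alpha)\ge f(m)$ and
$C^{0'}(\alpha)\le m+O(1)$, where the constant depends only on $f$.
\end{theorem}

\begin{proof}
Let $k=f(m)$ and
$$
c(N)=\max_{n\ge N}|S_n|.
$$
With the oracle $0'$ we can find $c(N)$ from $m$ and $N$: for each
$j<2^k$ ask whether $|S_n|\ge j$ for some $n\ge N$. On the other hand,
for fixed $m$ the function $c:\N\to\N$ is non-increasing and hence
eventually constant. So it is computable without any oracle (we do not
claim uniformity in $m$ here).

Using $k$ and $c$, we build longer and longer prefixes of $\alpha$,
starting with the empty string. Let $x$ be the current prefix and let
$N=l(x)+k+1$. Enumerate the sets $S_n$ for $n\ge N$ in parallel until
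$c(N)$ elements have appeared in one of them (if $c(N)=0$, take
$n=N$). By the definition of $c$ this will happen, and at that moment
we know this set $S_n$ completely. The string $x$ has more than $2^k$
extensions of length $n$, so one of them is outside $S_n$. Take the
lexicographically first such extension as the next prefix, and repeat.

The resulting sequence has $\alpha_{1:n}\notin S_n$ for infinitely
many $n$, that is, $\MM(\alpha)\ge k=f(m)$. It is computable, because
$c$ is. And with the oracle $0'$ the whole construction can be carried
out given only $m$, so
$$
C^{0'}(\alpha)\le\log_2(m+1)+O(1)\le m+O(1).
$$
This proves the theorem.
\end{proof}

\begin{remark}
The game in~\cite{ver19} also yields the bound
$\max_n C(\alpha_{1:n}|n)\le f(m)+O(1)$ for the sequence constructed
there. That bound is not part of the theorem; it serves to deduce
computability of $\alpha$ from Meyer's theorem. We neither need nor
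claim it for our sequence.
\end{remark}

\end{document}
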